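\documentclass[10pt]{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gr}{gr}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\x{\mathbf{x}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}

\begin{document}

\title{\textbf{Terraced ideals and the exact full residual finiteness growth of nilpotent groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
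Full residual finiteness growth records the order of the smallest finite quotient into which the $n$-ball of a group injects. For nilpotent groups, Bou-Rabee and Studenmund bounded it using terraced filtrations and asked whether their bound is optimal. We give a min--max formula for the degree of this growth, valid for every finitely generated virtually nilpotent group. The degree is computable and is a profinite invariant. For Carnot groups it has a closed form, and the terraced bound is optimal. In class $c\geq 3$ the terraced exponent can be too large by a factor arbitrarily close to $c/2$, but by no more, and the true degree can have any rational fractional part. Finally, we find nilpotent groups $G$ for which $G$ and $G\times\Z^k$ have the same growth.
\end{abstract}
\vskip.1in
{\small{\bf keywords:}
\emph{nilpotent group, full residual finiteness growth, residual girth, terraced filtration.}}

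\section*{Introduction}

Let $G$ be a finitely generated residually finite group, and let $B_G(n)$ be the ball of radius $n$ in a word metric. Write $\Phi_G(n)$ for the least order of a finite quotient of $G$ into which $B_G(n)$ injects. We write $f\preceq g$ if $f(n)\leq Cg(Cn)$ for some constant $C$, and $f\approx g$ if $f\preceq g\preceq f$. The $\approx$-class of $\Phi_G$ is the \emph{full residual finiteness growth}, or \emph{residual girth}, of $G$.

Suppose that $G$ is torsion-free and nilpotent of class $c$. Following Bou-Rabee and Studenmund \cite{BS}, a \emph{terraced filtration} is a chain $1=H_0\leq H_1\leq\dots\leq H_{c-1}$ in which $H_i$ is maximal among the normal subgroups of $G$ that meet $\gamma_{i+1}(G)$ trivially. Their main theorem \cite[Theorem 2]{BS} says that $\Phi_G(n)\preceq n^{\tau(G)}$, where
\[
\tau(G)=\min\Big\{c\dim G-\sum_{i=1}^{c-1}\dim H_i \;:\; (H_i)\text{ is a terraced filtration}\Big\}.
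\]
They asked whether this bound is optimal, and also whether $\Phi_{G\times H}\approx\Phi_G\Phi_H$ always holds. We find the exact version of their bound and use it to answer both questions.

Let $G$ be finitely generated and virtually nilpotent. Choose a torsion-free nilpotent normal subgroup $G_0$ of finite index, and let $\g$ be its rational Lie algebra, on which $G$ acts by $\Ad$. We denote the terms of the lower and upper central series of $\g$ by $\gamma_i$ and $\zeta_j$. Inside the $\C[t]$-Lie algebra $\g\otimes\C[t]$ consider the subspace
\[
B_N=\sum_{i\geq1}\gamma_i\otimes\C[t]_{<iN},
\]
where $\C[t]_{<d}$ denotes the polynomials of degree less than $d$. If $t$ is thought of as a large integer, then $B_N$ models the ball of radius $t^N$. A \emph{terraced ideal of level $N\geq 1$} is an $\Ad(G)$-invariant ideal $I$ of finite codimension in $\g\otimes\C[t]$ with $I\cap B_N=0$. When $G$ is nilpotent, the invariance is automatic. Set
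\[
\delta(G)=\inf\Big\{\frac{\codim I}{N}\;:\; I\text{ is a terraced ideal of level }N\Big\}.
\]
For a subgroup $A$ of the center of $G_0$, let $D(A)$ be the integer with $|A\cap B_G(n)|\approx n^{D(A)}$; it is given by \eqref{eq:D} below.

\begin{introtheorem}\label{thm:main}
Let $G$ be a finitely generated virtually nilpotent group. Then
\[
\Phi_G(n)\approx n^{\delta(G)},
\]
and the infimum defining $\delta(G)$ is attained by an ideal defined over $\Q$. Moreover, $\delta(G)$ is the maximum of $\frac1q\sum_i D(A_i)$ over all integers $q\geq1$ and central subgroups $A_1,\dots,A_s$ of $G_0$ for which there is a constant $C$ with
\begin{equation}\label{eq:dual}
\prod_{i=1}^s|\varphi(A_i)|\leq C\,|Q|^q\qquad\text{for every finite quotient }\varphi:G\to Q.
\end{equation}
\end{introtheorem}

To see the relation with \cite{BS}, take a terraced filtration, let $\h_i$ be the Lie algebra of $H_i$, and put $\h_i=\g$ for $i\geq c$. Then $\bigoplus_i\h_it^i$ spans a terraced ideal of level $1$ and codimension $c\dim G-\sum_{i=1}^{c-1}\dim H_i$. Hence $\delta(G)\leq\tau(G)$. Theorem \ref{thm:main} says that the bound becomes exact once we allow all levels and ideals that are not graded in $t$. In the proof, the minimum and the maximum appear as the common value of a finite linear program and its dual.

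\begin{introtheorem}\label{thm:invariance}
The degree $\delta$ has the following properties on the class of finitely generated virtually nilpotent groups.
\begin{enumerate}
\item[(a)] It is determined by the profinite completion. For nilpotent groups it depends only on the complex Lie algebra $\g\otimes\C$.
\item[(b)] An algorithm computes it from the structure constants of $\g$ and the matrices $\Ad(s)$ of a finite generating set.
\item[(c)] It takes only finitely many values below any given bound.
\end{enumerate}
\end{introtheorem}

Recall that $\g$ is \emph{Carnot} if it has a grading $\bigoplus_{i\geq1}\g_i$ such that $\g_1$ generates $\g$. This is always so in class at most $2$. For such groups the formula takes a closed form, and the first question of \cite{BS} has a positive answer.

\begin{introtheorem}\label{thm:carnot}
Let $G$ be a finitely generated torsion-free nilpotent group, and put
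\[
\beta(G)=\sum_{i\geq1}\dim\gamma_i+\sum_{j\geq1}\dim(\g/\zeta_j).
\]
Then $\beta(G)\leq\delta(G)\leq\tau(G)$. If $\g$ is Carnot, then all three numbers are equal.
\end{introtheorem}

The first sum in $\beta(G)$ is the degree of word growth \cite{Gui}. For the Heisenberg group the formula reads $4+2=6$. Without the Carnot hypothesis the answer is negative, and we can say by exactly how much the bound may fail.

\begin{introtheorem}\label{thm:notoptimal}
Among finitely generated torsion-free nilpotent groups the following hold.
\begin{enumerate}
\item[(a)] For each $c\geq3$, the supremum of $\tau(G)/\delta(G)$ over the groups of class $c$ equals $c/2$. There is a group of class $3$ and dimension $9$ with $\delta(G)=24$ and $\tau(G)\geq26$.
\item[(b)] For every $\rho\in\Q$ and every sufficiently large integer $k$, some group of class $3$ has $\delta(G)=\rho+k$. There is one of dimension $15$ with $\delta(G)=110/3$.
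\end{enumerate}
\end{introtheorem}

The answer to the second question is also negative, even when one factor is abelian.

\begin{introtheorem}\label{thm:product}
For every $k\geq1$ there is a finitely generated torsion-free nilpotent group $G$ with $\Phi_{G\times\Z^k}\approx\Phi_G$.
\end{introtheorem}

In \S\ref{sec:background} we pass from normal subgroups to lattices and collect some linear algebra. In \S\ref{sec:examples} we compute $\delta$ directly from its definition for Carnot groups and for a family of central products. Granting Theorem \ref{thm:main}, this proves Theorems \ref{thm:carnot}, \ref{thm:notoptimal} and \ref{thm:product}. Theorems \ref{thm:main} and \ref{thm:invariance} are proved in \S\ref{sec:general}.

We close with a review of earlier work. The function $\Phi_G$ was introduced by Bou-Rabee and McReynolds \cite{BM}. Besides the bound above, it is proved in \cite{BS} that $\Phi_G(n)\approx n^{c\dim G}$ when $\gamma_c(G)$ has finite index in the center. The non-normal analogue, systolic growth, was studied by Cornulier \cite{C1,C2}. He reduced it to a problem about lattices in Lie algebras, found a non-integer exponent, and used central products of Heisenberg and filiform groups as examples. For the growth function that detects one element at a time, Der\'e, Matthys and Vandeputte \cite{DMV} obtained an exact formula and the analogue of Theorem \ref{thm:invariance}(a). That number fields give rise to unexpectedly small quotients was seen in that setting in \cite{DM}.

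Closest in method is the work of Deng and Ni \cite{DN} on the systolic growth of filiform groups. They obtain a linear program from the boundary divisors of a normal variety, realize its points by arcs, and specialize a variable to a large integer. Our \S\ref{sec:certificates} follows the same pattern. They control the systole by moving the lattice with automorphisms. We use Proposition \ref{prop:realize} instead, which needs no hypothesis on the group. Its proof adapts the uncrossing technique for submodular functions \cite{Ed} to vector bundles on the line. Subspace conditions imposed at general points of the line are also studied, with an arbitrarily small loss, in coding theory \cite{LMS}.

\section{Background and preliminary lemmas}\label{sec:background}

\subsection{Normal subgroups and invariant lattices}

Let $G$, $G_0$ and $\g$ be as above. The theorems are trivial for finite groups, so we assume that $\g$ has dimension $h\geq 1$ and class $c\geq 1$. We use the Mal'cev correspondence freely \cite[Chapter 6]{Seg}. The letter $C$ denotes positive constants that depend only on $G$ and on fixed choices.

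Let $Z$ be the center of $\g$, and put $Z_i=Z\cap\gamma_i$. For a subspace $W\subseteq Z$ set
\begin{equation}\label{eq:D}
D(W)=\sum_{i\geq1}\dim(W\cap Z_i).
\end{equation}
Fix a basis $z_1,\dots,z_d$ of $Z$ such that each $Z_i$ is spanned by part of it, and let $\omega_l$ be the largest $i$ with $z_l\in Z_i$. For $x=\sum x_lz_l$ put $|x|=\max_l|x_l|^{1/\omega_l}$. Let $L=\Z\log G_0$ be the additive span of $\log G_0$. It is an $\Ad(G)$-invariant lattice in $\g$. We quote two facts.

\begin{enumerate}
\item[(F1)] For $x\in Z\cap\log G_0$, the word length of $\exp x$ lies between $|x|/C$ and $C|x|$ \cite{Gui}. Consequently, a central subgroup $A\leq G_0$ has $D(A)=D(W)$, where $W$ is the span of $\log A$.
\item[(F2)] There is an integer $\kappa\geq1$ such that $\kappa\,\Z\log M\subseteq\log M$ for every subgroup $M\leq G_0$ of finite index. Indeed, $\log M$ lies between two additive lattices, one of uniformly bounded index in the other \cite[Lemma 4.1]{C2}.
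\end{enumerate}

An \emph{invariant lattice} is an $\Ad(G)$-invariant subgroup of finite index in $L$.

\begin{lemma}\label{lem:lattices}
There is a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] If $M$ is normal of finite index in $G$, then some invariant lattice $\Lambda$ satisfies $\exp\Lambda\subseteq M\cap G_0$ and $[L:\Lambda]\leq C[G:M]$.
\item[(b)] If $\Lambda$ is an invariant lattice and $|x|>Cn$ for all nonzero $x\in\Lambda\cap Z$, then $\Phi_G(n)\leq C[L:\Lambda]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $M\leq G_0$ of finite index, let $\gr_iM$ be the image of $\log M\cap\gamma_i$ in $\gamma_i/\gamma_{i+1}$. Then $[G_0:M]=\prod_i[\gr_iG_0:\gr_iM]$, and the same formula holds for additive lattices. So if $\Lambda\subseteq\log M\subseteq\kappa^{-1}\Lambda$, then $[G_0:M]$ and $[L:\Lambda]$ agree up to a bounded factor. This proves (a), with $\Lambda=\kappa\,\Z\log(M\cap G_0)$.

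For (b), the identity $\ad x=\log\Ad(\exp x)$ for $x\in\log G_0$ gives $c!\,[L,\Lambda]\subseteq\Lambda$. Let $b$ be a common denominator of the Baker--Campbell--Hausdorff coefficients in degrees at most $c$, and put $\Lambda'=\kappa\, c!\,b\,\Lambda$. Then $[\Lambda',\Lambda']\subseteq b\Lambda'$. Hence $M=\exp\Lambda'$ is a subgroup of $G_0$. It is normal in $G$ and has index at most $C[L:\Lambda]$.

If $B_G(n)$ does not inject into $G/M$, then $M$ contains a nontrivial element of length at most $2n$. Taking commutators with generators of $G_0$ at most $c-1$ times, we obtain a nontrivial element of $M$ that is central in $G_0$ and has length $O(n)$. By (F1) this contradicts the hypothesis when $C$ is large.
\end{proof}

\subsection{Terraced submodules}

Let $F$ be a field of characteristic zero. A \emph{datum} over $F$ consists of the space $V=F^h$, a finite set $\cA$ of endomorphisms of $V$, and subspaces $Z=Z_1\supseteq\dots\supseteq Z_c\supseteq Z_{c+1}=0$ of $V$. We define $D$, $z_l$ and $\omega_l$ as before, and keep the notation after extending scalars. Put
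\[
B_N^Z=\sum_i Z_i\otimes F[t]_{<iN}.
\]
An $F[t]$-submodule $I\subseteq V[t]$ is \emph{terraced of level $N$} if it is $\cA$-invariant, has finite codimension, and satisfies $I\cap B_N^Z=0$.

For a submodule $I$ and a subspace $W\subseteq Z$, put $\ell_I(W)=\dim W[t]/(I\cap W[t])$. Since $W[t]\cap B_N^Z$ has dimension $ND(W)$,
\begin{equation}\label{eq:pigeon}
I\cap B_N^Z=0\quad\Longrightarrow\quad \ell_I(W)\geq ND(W)\ \text{ for all }W\subseteq Z.
\end{equation}

The group $G$ gives a datum over $\Q$. We take $V=\g$, in coordinates for which $L=\Z^h$, and $\cA=\{\Ad(s)\}$, where $s$ runs over a finite symmetric generating set.

\begin{lemma}\label{lem:central}
Over $\C$, the terraced submodules of this datum are exactly the terraced ideals. If $G$ is nilpotent, then every ideal is $\Ad(G)$-invariant.
\end{lemma}

\begin{proof}
An invariant submodule is an ideal, because $\ad x=\log\Ad(\exp x)$ for $x\in\log G_0$. If $G$ is nilpotent, then $\Ad(G)\subseteq\exp(\ad\g)$, which gives the converse. Finally, $[\g,B_N]\subseteq B_N$. If $I\cap B_N\neq0$, then this space contains a nonzero vector killed by the nilpotent action of $\g$, and that vector lies in $B_N\cap Z[t]=B_N^Z$.
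\end{proof}

We will compute indices with Pl\"ucker vectors. Let $\mathcal O$ be a principal ideal domain and $g$ an $h\times h$ matrix over $\mathcal O$ with $\det g\neq0$. Let $W$ be a subspace over the fraction field, and let $w$ be the exterior product of a basis of $W\cap\mathcal O^h$. We call $w$ the \emph{Pl\"ucker vector} of $W$. It is primitive, meaning that its coordinates generate the unit ideal. If $f$ is the determinant of the inclusion $W\cap g\mathcal O^h\subseteq W\cap\mathcal O^h$, then $fw$ is the exterior product of a basis of $W\cap g\mathcal O^h$. Therefore
\begin{equation}\label{eq:plucker}
f\cdot g^{-1}w\ \text{ is a primitive vector over }\mathcal O.
\end{equation}

\subsection{Supermodular functions and bundles on the line}

A real function $\chi$ on the subspaces of a vector space is \emph{supermodular} if
\[
\chi(W+W')+\chi(W\cap W')\geq\chi(W)+\chi(W'),
\]
and \emph{submodular} if $-\chi$ is supermodular. The function $D$ is supermodular.

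\begin{lemma}\label{lem:super}
Let $\chi$ be supermodular on the subspaces of a finite-dimensional space $U$.
\begin{enumerate}
\item[(a)] Suppose that $U$ is obtained by a Galois extension of scalars, and that $\chi$ is Galois invariant and has a maximum. Then the maximum is attained at a subspace defined over the base field.
\item[(b)] Let $0=W_0\subseteq\dots\subseteq W_m\subseteq W_{m+1}=U$, with $\chi(W_i)=0$ for $i\leq m$. If $\chi\leq0$ on every subspace lying between two consecutive terms, then $\chi\leq0$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximizers are closed under sums, so there is a largest one. It is Galois invariant, which proves (a). For (b), supermodularity gives
\[
\chi(W\cap W_i)\leq\chi(W\cap W_{i-1})+\chi\big((W\cap W_i)+W_{i-1}\big)-\chi(W_{i-1})\leq\chi(W\cap W_{i-1})
\]
for every $W$ and $1\leq i\leq m+1$.
\end{proof}

Given a datum and a submodule $I\subseteq V[t]$ of finite codimension, define a vector bundle $\cE_{N,I}$ on $\mathbb P^1_F$ as follows. Its sections over the affine line are $I\cap Z[t]$, and the vectors $t^{N\omega_l}z_l$ form a frame at infinity. Thus
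\begin{equation}\label{eq:sections}
I\cap B_N^Z\ \text{ is the space of global sections of $\cE_{N,I}$ that vanish at infinity.}
\end{equation}
Each subspace $W$ of $Z(t)=Z\otimes F(t)$ is the generic fiber of a unique subbundle. Write $\deg_{N,I}(W)$ for its degree, and $\deg_N(W)$ when $I=V[t]$.

\begin{lemma}\label{lem:degree}
The function $\deg_{N,I}$ is supermodular, and $\deg_N(W)\leq ND(W)$ for every $W$. If $\deg_{N,I}\leq0$, then $I\cap B_N^Z=0$.
\end{lemma}

\begin{proof}
The sum of the subbundles of $W$ and $W'$ has degree $\deg W+\deg W'-\deg(W\cap W')$. It is a subsheaf of full rank in the subbundle of $W+W'$, which gives supermodularity. When $I=V[t]$, the quotient of the subbundle of $W\cap Z_i(t)$ by that of $W\cap Z_{i+1}(t)$ embeds in a sum of copies of $\mathcal O(iN)$. Its degree is therefore at most $iN$ times its rank, and summing over $i$ gives $ND(W)$. The last claim follows from \eqref{eq:sections}, because a nonzero section with a zero spans a line subbundle of positive degree.
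\end{proof}

\section{Two families of examples}\label{sec:examples}

In this section we work only with the definition of $\delta(G)$. The statements about $\Phi_G$ then follow from Theorem \ref{thm:main}.

\subsection{Carnot groups}

\begin{proof}[Proof of Theorem \ref{thm:carnot}]
We saw in the introduction that $\delta\leq\tau$. Choose a basis of $\g$ such that every $\gamma_i$ and every $\zeta_j$ is spanned by part of it; this is possible for any two flags. For a basis vector $e$, let $i(e)$ be the largest $i$ with $e\in\gamma_i$, and let $j(e)$ be the largest $j\geq0$ with $e\notin\zeta_j$. Then $\beta(G)=\sum_e(i(e)+j(e))$.

Let $I$ be a terraced ideal of level $N$. Suppose that it contains $y=\sum f_ee\neq0$ with $\deg f_e<(i(e)+j(e))N$ for all $e$. Let $j$ be the largest value of $j(e)$ with $f_e\neq0$. Some iterated bracket $y'=[y,x_1,\dots,x_j]$ with $x_1,\dots,x_j\in\g$ is nonzero. The terms with $j(e)<j$ do not contribute to $y'$, and each of the others contributes an element of $\gamma_{i(e)+j}\otimes\C[t]_{<(i(e)+j)N}$. So $y'\in I\cap B_N$, a contradiction. Hence $\codim I\geq N\beta(G)$.

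Now let $\g=\bigoplus\g_i$ be Carnot. The $\zeta_j$ are graded, so we may take the basis above to be homogeneous. Put
\[
\h_l=\bigoplus_{i\leq l}\g_i\cap\zeta_{l+1-i}.
\]
This space is spanned by the $e$ with $i(e)+j(e)\leq l$, so $\sum_{l=0}^{c-1}\codim\h_l=\beta(G)$. It is stable under $\ad\g_1$, hence is an ideal, and it meets $\gamma_{l+1}$ trivially.

It is also maximal with these properties. A strictly larger ideal contains some $x\notin\h_l$ with $[x,\g]\subseteq\h_l$. For $i\leq l$, the component $x_i$ satisfies $[x_i,\g_1]\subseteq\zeta_{l-i}$, so $x_i\in\zeta_{l+1-i}$ and $x_i\in\h_l$. Subtracting these components from $x$ leaves a nonzero element of $\gamma_{l+1}$ in the larger ideal. Therefore the subgroups $G\cap\exp\h_l$ form a terraced filtration, and $\tau(G)\leq\beta(G)$.
\end{proof}

\subsection{Central products}\label{sec:central}

Let $R$ be a commutative unital $\Q$-algebra of dimension $m$, and let $0\neq z\in R$. Fix integers $r\geq1$, $c\geq3$ and $k\geq0$. Define
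\[
\g=R\oplus\bigoplus_{i=1}^r(RX_i\oplus RY_i)\oplus\bigoplus_{i=0}^{c-1}\Q v_i\oplus\Q^k,
\]
with nonzero brackets
\[
[aX_i,bY_i]=ab\quad(a,b\in R),\qquad [v_0,v_i]=v_{i+1}\quad(1\leq i\leq c-1),\qquad\text{where }v_c=z.
\]
For $k=0$ this is a Heisenberg algebra over $R$ and a filiform algebra glued along $z$. Let $G$ be a finitely generated torsion-free nilpotent group with Lie algebra $\g$. It has class $c$ and dimension $(2r+1)m+c+k$, and
\[
Z=R\oplus\Q^k,\qquad Z_2=R,\qquad Z_3=\dots=Z_c=\Q z.
\]
Extend scalars to $F=\Q$ or $F=\C$. For a submodule $S\subseteq Z[t]$ of finite codimension, let $J(S)$ be the largest ideal of the ring $R[t]$ contained in $S$. Put
\[
\cost(S)=\codim S+2r\codim J(S)+c\,\ell_S(Fz),
\]
where the codimensions are taken in $Z[t]$ and $R[t]$ respectively.

\begin{lemma}\label{lem:cost}
The least codimension of an ideal $I\subseteq\g[t]$ with $I\cap Z[t]=S$ is $\cost(S)$.
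\end{lemma}

\begin{proof}
Let $f$ generate the ideal $\{f\in F[t]:fz\in S\}$, so that $\deg f=\ell_S(Fz)$. The ideal
\[
S+\sum_i\big(J(S)X_i+J(S)Y_i\big)+\sum_{i=0}^{c-1}fF[t]\,v_i
\]
has codimension $\cost(S)$.

Conversely, filter $\g$ by starting from $Z$, adding all the $RX_i\oplus RY_i$, and then adding $v_{c-1},\dots,v_0$ one at a time. Let $y\in I$. If $y=\sum(a_iX_i+b_iY_i)$ modulo $Z[t]$, then bracketing with $RY_i$ and $RX_i$ shows that $a_i,b_i\in J(S)$. If $y$ has leading term $pv_i$, then $pz\in S$: apply $(\ad v_0)^{c-i}$ if $i\geq1$, and bracket with $v_{c-1}$ if $i=0$. Adding the codimensions over the steps of the filtration gives $\codim I\geq\cost(S)$.
\end{proof}

By Lemmas \ref{lem:central} and \ref{lem:cost}, $\delta(G)$ is the infimum of $\cost(S)/N$ over complex $S$ with $S\cap B_N^Z=0$. By \eqref{eq:pigeon}, such an $S$ satisfies
\begin{equation}\label{eq:basic}
\codim S\geq N(2m+c-2+k),\qquad \ell_S(Fz)\geq cN.
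\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:notoptimal}(a)]
First let $G$ be any torsion-free group of class $c$ and dimension $h$, and put $a=\dim Z-\dim Z_2$. Then $\beta(G)\geq h+\dim\gamma_2+(h-\dim Z)\geq2h-a$. There is a terraced filtration in which $H_1$ contains a central subgroup of rank $a$, since we may choose the $H_i$ in increasing order. Hence
\[
\tau(G)\leq ch-(c-1)a\leq\tfrac c2(2h-a)\leq\tfrac c2\,\delta(G).
\]

Now take the group above with $R$ a number field of degree $m$, with $z=1$ and $k=0$. Then $R\otimes\C=\C^m$ and $z=(1,\dots,1)$. The ring ideal $S=t^c\C[t]\oplus(t^2\C[t])^{m-1}$ meets $B_1^Z$ trivially and attains equality in \eqref{eq:basic}. Since $\codim J(S)\geq\codim S$ for every $S$, we get
\begin{equation}\label{eq:field}
\delta(G)=(2r+1)(2m+c-2)+c^2.
\end{equation}

On the other hand, a terraced filtration gives the terraced ideal $\bigoplus\h_it^i$ of level $1$, which is defined over $\Q$. Let $S$ be its intersection with $R[t]$. Then $J(S)$ contains $t^c$ but not $t^{c-1}$. As $R$ is a field, $J(S)=t^cR[t]$. By Lemma \ref{lem:cost} and \eqref{eq:basic},
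\[
\tau(G)\geq(2m+c-2)+2rmc+c^2.
\]
Letting $r\to\infty$ and then $m\to\infty$, the ratio of this bound to \eqref{eq:field} tends to $c/2$. For $(m,r,c)=(2,1,3)$ the dimension is $9$, and the two numbers are $26$ and $24$.
\end{proof}

For the rest of the section take $R=\Q[x]/(x^m)$ with $m\geq2$, and $z=x$. Put
\[
N=m-1,\qquad y=x-t^{c-2},\qquad b=\max(0,\,2N-c+2),
\]
and define submodules of $R[t]$, over $\C$, by
\[
J_0=t^{2N}y\,R[t],\qquad S_0=t^by\,\C[t]+xJ_0\supseteq J_0.
\]
By the \emph{$1$-coefficient} of an element of $R[t]$ we mean the coefficient of $x^0$.

\begin{lemma}\label{lem:jet}
We have $\codim J_0=m(2N+c-2)$, and $S_0/J_0$ has dimension $2N-b$. A nonzero $1$-coefficient of an element of $S_0$ has degree at least $\max(2N,c-2)$. Moreover, $\ell_{S_0}(\C x)=cN$ and $S_0\cap B_N^Z=0$.
\end{lemma}

\begin{proof}
The module $J_0$ has the basis $t^{2N}yx^i$, $0\leq i<m$, and a basis of $S_0$ is obtained by replacing the first vector with $t^by$. The dimensions follow. The $1$-coefficient of an element of $S_0$ is a multiple of $t^{b+c-2}$, and if it is zero then the element lies in $J_0$.

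The quotient $R[t]/(y)$ is $\C[t]/(t^{m(c-2)})$, with $x$ mapping to $t^{c-2}$. So $fx\in S_0$ if and only if $f$ is divisible by $t^{2N+(m-1)(c-2)}=t^{cN}$. Finally, an element of $S_0\cap B_N^Z$ has zero $1$-coefficient, so it lies in $J_0$ and is divisible by $t^{2N}$. It therefore has the form $fx$ with $\deg f<cN$, and so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notoptimal}(b)]
Let $c=3$. We claim that
\begin{equation}\label{eq:fraction}
\delta(G)=k+9+(2r+1)(2m+1)+\frac{2r}{m-1}.
\end{equation}
By Lemma \ref{lem:jet}, the module $S_0\oplus t^N\C[t]^k$ attains equality in \eqref{eq:basic}. Also $\codim J_0=N\big(2m+1+\frac1{m-1}\big)$. This gives the upper bound.

For the lower bound, let $S\cap B_N^Z=0$, with $N$ arbitrary, and put $J=J(S)$. Let $\alpha_i$ be the codimension of the image of $J\cap x^iR[t]$ in $x^iR[t]/x^{i+1}R[t]$. Multiplication by $x$ shows that $\alpha_0\geq\dots\geq\alpha_{m-1}$. By \eqref{eq:pigeon},
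\[
\alpha_1+\dots+\alpha_{m-1}=\ell_J(xR)\geq ND(xR)=N(2m-1).
\]
Hence $\codim J\geq\frac m{m-1}N(2m-1)=N\big(2m+1+\frac1{m-1}\big)$. Together with \eqref{eq:basic}, this proves \eqref{eq:fraction}.

If $\rho\equiv p/q$ modulo $\Z$, with $p,q\geq1$, take $r=p$ and $m=2q+1$, and let $k$ vary. The choice $(m,r,k)=(4,1,0)$ gives dimension $15$ and $\delta(G)=110/3$.
\end{proof}

When $c$ is large, \eqref{eq:basic} is not sharp for the best choice of $S$. The center of the corresponding quotient then has room to spare, and an abelian factor can be placed there at no cost. To prove this we need one more inequality.

\begin{lemma}\label{lem:slack}
Let $m=3$ and $k=0$. Every $S\subseteq R[t]$ of finite codimension satisfies
\[
\codim S+2\codim J(S)\geq\tfrac72\,\ell_S(xR)+\ell_S(\C x).
\]
\end{lemma}

\begin{proof}
Each term is a sum of local contributions, so we may complete at a point and work with $J\subseteq S\subseteq R[[t]]$. Let $\lambda_i$ be the least order of the coefficient of $x^i$ among the elements of $S\cap x^iR[[t]]$. Define $\alpha_i$ in the same way for $J$. Then $\alpha_0\geq\alpha_1\geq\alpha_2$ and $\alpha_i\geq\lambda_i$. Let $\nu$ be least with $t^\nu x\in S$. We must show that
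\begin{equation}\label{eq:local}
\lambda_0+2(\alpha_0+\alpha_1+\alpha_2)\geq\tfrac52(\lambda_1+\lambda_2)+\nu.
\end{equation}
Choose $p=t^{\alpha_0}+ax+a'x^2\in J$, and $p'\in S$ with $1$-coefficient $t^{\lambda_0}$. Since $p-t^{\alpha_0-\lambda_0}p'$ lies in $S\cap xR[[t]]$, we have $\ord a\geq\min(\alpha_0-\lambda_0,\lambda_1)$. Both $xp=t^{\alpha_0}x+ax^2$ and $t^{\lambda_2}x^2$ lie in $S$, so
\[
\nu\leq\alpha_0+\max(0,\lambda_2-\ord a)\leq\max(\alpha_0,\ \lambda_0+\lambda_2,\ \alpha_0+\lambda_2-\lambda_1).
\]
Put $\mu=\max(\lambda_1,\lambda_2)$, so that $\mu\leq\alpha_1\leq\alpha_0$. Then $\nu\leq\lambda_0+\alpha_0+\mu-\lambda_1$. The left side of \eqref{eq:local} minus $\nu$ is therefore at least
\[
\alpha_0+2\alpha_1+2\alpha_2-\mu+\lambda_1\geq2\mu+2\lambda_2+\lambda_1\geq\tfrac52(\lambda_1+\lambda_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Take $m=3$, $r=1$ and $c=2k+6$, and let $G$ be the group without abelian factor. We have $D(xR)=c+2$ and $D(\Q x)=c$. So Lemma \ref{lem:slack} and \eqref{eq:pigeon} give
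\[
\delta(G)\geq\tfrac72(c+2)+c+c^2=c^2+\tfrac92c+7.
\]

In Lemma \ref{lem:jet} we now have $N=2$ and $b=0$. Let $e_1,\dots,e_k$ be a basis of the abelian factor in the Lie algebra of $G\times\Z^k$. Let $S$ be the preimage of $S_0$ under the $\C[t]$-linear map $Z[t]\to R[t]$ that is the identity on $R[t]$ and sends $e_i$ to $t^{2i+2}$.

An element of $B_2^Z$ has the form $p+\sum f_ie_i$, where $\deg f_i<2$ and the $1$-coefficient $p_0$ of $p$ has degree less than $4$. Its image has $1$-coefficient $p_0+\sum f_it^{2i+2}$, of degree less than $2k+4=c-2$. If the element lies in $S$, then this coefficient vanishes. So all the $f_i$ vanish, and then $p\in S_0\cap B_2^Z=0$. Thus $S\cap B_2^Z=0$, and
\[
\delta(G\times\Z^k)\leq\tfrac12\cost(S)\leq\tfrac12\big((3c+2)+2(3c+6)+2c^2\big)=c^2+\tfrac92c+7\leq\delta(G).
\]
By Theorem \ref{thm:main}, $\Phi_{G\times\Z^k}\preceq\Phi_G$. The reverse inequality holds because $G$ is a subgroup of $G\times\Z^k$.
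\end{proof}

\section{The general formula}\label{sec:general}

Fix a datum over a field $F$ of characteristic zero. In \S\ref{sec:certificates} we reduce the search for lower bounds to a finite linear program. In \S\ref{sec:realize} we show that a terraced submodule attains the value of this program. We return to groups in \S\ref{sec:proofs}.

\subsection{A linear program}\label{sec:certificates}

Let $\x$ be an $h\times h$ matrix of indeterminates. Let $\cR\subseteq F[\x,\det\x^{-1}]$ be the $F$-algebra generated by the entries of $\x$ and of the matrices $\x^{-1}a\x$, $a\in\cA$. A \emph{certificate} consists of an integer $q\geq1$ and subspaces $W_1,\dots,W_s\subseteq Z$, with Pl\"ucker vectors $w_i$, such that every coordinate of
\begin{equation}\label{eq:tensor}
(\det\x)^q\ \x^{-1}w_1\otimes\dots\otimes\x^{-1}w_s
\end{equation}
is integral over $\cR$. Repetitions among the $W_i$ are allowed. The \emph{value} of the certificate is $\frac1q\sum D(W_i)$.

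\begin{lemma}\label{lem:weak}
If $I$ is terraced of level $N$ over an extension field $E$ of $F$, then $\codim I/N$ is at least the value of every certificate.
\end{lemma}

\begin{proof}
Write $I=gE[t]^h$. Since $I$ is invariant, the substitution $\x\mapsto g$ maps $\cR$ into $E[t]$. As $E[t]$ is integrally closed, the tensor \eqref{eq:tensor} acquires polynomial coordinates. By \eqref{eq:plucker} there are polynomials $f_i$ of degree $\ell_I(W_i)$ such that $f_i\cdot g^{-1}w_i$ is primitive. A tensor product of primitive vectors is primitive, so $\prod f_i$ divides $(\det g)^q$. Hence $\sum\ell_I(W_i)\leq q\codim I$, and \eqref{eq:pigeon} finishes the proof.
\end{proof}

We next describe the local building blocks of terraced submodules, working over an algebraic closure $\bar F$. A \emph{piece} is an $\cA$-invariant submodule $J=g\bar F[[u]]^h$ of $V[[u]]$ of finite codimension $e(J)=\ord\det g$. For a vector $w$ in an exterior power of $V[[u]]$, put
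\[
\ell_J(w)=-\ord(g^{-1}w),
\]
where the order of a vector is the least order of a coordinate. If $w$ is the Pl\"ucker vector of a subspace $W\subseteq Z$, we also write $\ell_J(W)$. By \eqref{eq:plucker} this is the dimension of the image of $W[[u]]$ in $V[[u]]/J$. So it lies between $0$ and $e(J)$, and it is a submodular function of $W$.

A \emph{type} is a nonempty set $\cT$ of pieces of the same codimension $e(\cT)$ with the following property. Given finitely many vectors $w$ in exterior powers of $V$, a single piece in $\cT$ attains all the maxima
\[
\ell_\cT(w)=\max_{J\in\cT}\ell_J(w).
\]
For example, a single piece forms a type. The defining property shows that $\ell_\cT$ is submodular on subspaces.

\begin{proposition}\label{prop:LP}
There are a rational number $\delta$, a certificate of value $\delta$, types $\cT_1,\dots,\cT_r$, and rational numbers $a_j\geq0$ such that $\sum_ja_je(\cT_j)=\delta$ and
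\begin{equation}\label{eq:feasible}
\sum_ja_j\,\ell_{\cT_j}(W)\geq D(W)\qquad\text{for every subspace }W\subseteq Z\otimes\bar F.
\end{equation}
\end{proposition}

\begin{proof}
Let $Y$ be the normalization of the affine variety with coordinate ring $\cR\otimes\bar F$. Inverting $\det\x$ in this ring gives $\bar F[\x,\det\x^{-1}]$, so the open set $\{\det\x\neq0\}$ of $Y$ is $\mathrm{GL}_h$. Its complement is a finite union of prime divisors $E_1,\dots,E_r$. Let $v_j$ be their valuations, and put $e_j=v_j(\det\x)$. Since $Y$ is normal, an element $f\in F[\x,\det\x^{-1}]$ is integral over $\cR$ if and only if $v_j(f)\geq0$ for all $j$.

On a dense open subset of $E_j$, both $Y$ and $E_j$ are smooth and no other $E_i$ is present. Through every point of this subset there is a formal arc $\alpha:\mathrm{Spec}\,\bar F[[u]]\to Y$ transverse to $E_j$. The matrices $g=\alpha^*\x$ and $g^{-1}ag$ have entries in $\bar F[[u]]$, so $g\bar F[[u]]^h$ is a piece of codimension $e_j$. Let $\cT_j$ be the set of all these pieces.

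Near $\alpha(0)$, a nonzero $f\in\bar F[\x,\det\x^{-1}]$ has the form $\pi^{v_j(f)}f_0$. Here $\pi$ is a local equation of $E_j$, and $f_0$ is regular and does not vanish identically on $E_j$. Thus $\ord\alpha^*f\geq v_j(f)$, with equality when $\alpha(0)$ avoids a proper closed subset of $E_j$ depending on $f$. As $E_j$ is irreducible, $\cT_j$ is a type, and
\[
\ell_j(w):=\ell_{\cT_j}(w)=-v_j(\x^{-1}w).
\]

Consider the following dual pair of linear programs, in which $W$ runs over the subspaces of $Z$ defined over $F$:
\begin{align*}
&\text{minimize }\sum_ja_je_j&&\text{subject to }a_j\geq0,\quad\sum_ja_j\ell_j(W)\geq D(W)\text{ for all }W;\\
&\text{maximize }\sum_Wb_WD(W)&&\text{subject to }b_W\geq0,\quad\sum_Wb_W\ell_j(W)\leq e_j\text{ for all }j.
\end{align*}
The integer vector $(\ell_1(W),\dots,\ell_r(W),D(W))$ takes finitely many values. Keeping one $W$ for each value makes both programs finite.

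A rational feasible point $b$ with common denominator $q$ gives a certificate of value $\sum b_WD(W)$. Indeed, if each $W$ is listed $qb_W$ times, then every $v_j$ is nonnegative on the coordinates of \eqref{eq:tensor}. The second program is feasible, and it is bounded by Lemma \ref{lem:weak} applied to the terraced submodule $t^cV[t]$. By linear programming duality, both programs have rational optimal solutions with a common value $\delta$.

It remains to pass from $F$ to $\bar F$ in \eqref{eq:feasible}. The Galois group of $\bar F/F$ permutes the $E_j$, with $e_{\sigma j}=e_j$ and $\ell_{\sigma j}(\sigma W)=\ell_j(W)$. After averaging we may assume that the optimal solution $(a_j)$ is invariant. Then $D-\sum a_j\ell_j$ is supermodular, Galois invariant, and takes finitely many values. It is nonpositive on subspaces defined over $F$, hence on all subspaces by Lemma \ref{lem:super}(a).
\end{proof}

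\subsection{Attaining the value}\label{sec:realize}

We continue to work over $\bar F$. For a piece $J$ and a power series $\theta\in\bar F[[u]]$, put
\[
J_\theta=\{y\in V[t]:y(\theta)\in J\}.
\]
This is an $\cA$-invariant submodule of codimension at most $e(J)$. If $\theta'(0)\neq0$, we call $(J,\theta)$ a \emph{marked piece located at} $\theta(0)$. In that case $V[t]/J_\theta$ has dimension $e(J)$ and is supported at $\theta(0)$.

Let $W\subseteq Z(t)$ be a subspace with Pl\"ucker vector $w(t)$ over $\bar F[t]$, and put $\ell_{J,\theta}(W)=\ell_J(w(\theta))$. By \eqref{eq:plucker}, this is the dimension of the image of $W\cap V[t]$ in $V[t]/J_\theta$. If $I=\bigcap J_\theta$ for marked pieces located at distinct points, it follows that
\begin{equation}\label{eq:degsum}
\deg_{N,I}(W)=\deg_N(W)-\sum\ell_{J,\theta}(W).
\end{equation}
We extend the function $\ell_\cT$ of a type to such subspaces by writing $w(t)=\sum w_it^i$ and setting $\ell_\cT(W)=\max_i\ell_\cT(w_i)$. Let $W(p)\subseteq Z$ denote the fiber of $W$ at $p\in\bar F$. Its Pl\"ucker vector is $w(p)$.

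\begin{lemma}\label{lem:generic}
Let $\cT$ be a type, and fix finitely many subspaces $W\subseteq Z(t)$. For all but finitely many $p\in\bar F$ there is $J\in\cT$ such that, for each of these subspaces,
\[
\ell_{J,\,p+u}(W)=\ell_\cT(W(p))=\ell_\cT(W).
\]
In particular, $\ell_\cT$ is submodular on subspaces of $Z(t)$, and \eqref{eq:feasible} implies the same inequality for these subspaces.
\end{lemma}

\begin{proof}
Let $\lambda=\ell_\cT(W)$. The vectors with $\ell_\cT\leq\lambda$ form a linear subspace, and so do those with $\ell_\cT<\lambda$. All the $w_i$ lie in the first, and not all lie in the second. So $\ell_\cT(w(p))=\lambda$ for all but finitely many $p$. Choose $J\in\cT$ with $\ell_J(w(p))=\ell_\cT(w(p))$ for each of the given subspaces. In the expansion of $w(p+u)$, the term of degree $i$ has $\ell_J\leq\lambda-i$. Hence the constant term dominates, and $\ell_J(w(p+u))=\lambda$.

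For the last sentence, note that taking the fiber at $p$ commutes with a given sum or intersection, and preserves $D$, for all but finitely many $p$.
\end{proof}

The next result is the key step. It shows that the necessary condition \eqref{eq:pigeon} becomes sufficient, with no loss, after passing to a higher level.

\begin{proposition}\label{prop:realize}
Let $\cT_1,\dots,\cT_r$ be types, and let $a_j\geq0$ be rational numbers satisfying \eqref{eq:feasible}. Then for some $N\geq 1$ one can choose $Na_j$ marked pieces from $\cT_j$ for each $j$, located at distinct points, so that $\bigcap J_\theta$ is terraced of level $N$.
\end{proposition}

\begin{proof}
Write $\ell_j=\ell_{\cT_j}$. A \emph{configuration of level $N$} consists of the following.
\begin{itemize}
\item Finitely many marked pieces $(J,\theta)$, located at distinct nonzero points. Each has a label $j$ with $J\in\cT_j$, and a rational weight $\mu_\theta\in[0,1]$.
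\item Rational \emph{reserves} $\rho_j\geq0$, such that $\rho_j$ and the weights of the pieces labeled $j$ add up to $Na_j$.
\end{itemize}
Its \emph{degree function}, on subspaces of $Z(t)$, is
\[
\phi(W)=\deg_N(W)-\sum_\theta\mu_\theta\,\ell_{J,\theta}(W)-\sum_j\rho_j\,\ell_j(W).
\]
If we keep each marked piece independently with probability $\mu_\theta$, then the first two terms form the expected value of \eqref{eq:degsum}. So $\phi$ is supermodular by Lemmas \ref{lem:degree} and \ref{lem:generic}. It is bounded above, and its values have a common denominator.

Call a configuration \emph{good} if $\phi\leq0$, and \emph{pure} if all weights are $0$ or $1$ and all reserves vanish. By \eqref{eq:degsum} and Lemma \ref{lem:degree}, it suffices to find one that is both good and pure. Good configurations exist: take $N=1$, no marked pieces, and $\rho_j=a_j$. Then $\phi\leq D-\sum a_j\ell_j\leq0$, by the same two lemmas.

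\smallskip
\emph{Pulling back.} Given a good configuration and $M\geq1$, define a configuration of level $MN$ as follows. Replace each $(J,\theta)$ by the $M$ marked pieces $(J,\eta)$ with $\eta^M=\theta$, keeping the label and the weight. Multiply the reserves by $M$. Let $\phi^*$ be the new degree function, and let $W^*$ be the subspace obtained from $W$ by the substitution $t\mapsto t^M$. Then
\begin{equation}\label{eq:pull}
\deg_{MN}(W^*)=M\deg_N(W),\qquad\ell_{J,\eta}(W^*)=\ell_{J,\theta}(W),\qquad\ell_j(W^*)=\ell_j(W).
\end{equation}
Hence $\phi^*(W^*)=M\phi(W)\leq0$. The function $\phi^*$ is invariant under $t\mapsto\xi t$ for $\xi^M=1$, that is, under the Galois group of $\bar F(t)/\bar F(t^M)$. By Lemma \ref{lem:super}(a) it attains its maximum at some $W^*$. So the pullback is good.

\smallskip
\emph{Rounding.} Among all good configurations, choose one with a chain
\[
0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_m,\qquad\phi(W_i)=0,
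\]
of the greatest possible length $m$. Pull it back with an $M$ such that all $M\mu_\theta$ and $M\rho_j$ are integers. From the pullback we build a pure configuration of level $MN$. Among the $M$ marked pieces lying over $(J,\theta)$, give weight $1$ to exactly $M\mu_\theta$, and give weight $0$ to the others. For each $j$, replace the reserve by $M\rho_j$ new marked pieces from $\cT_j$, of weight $1$. Place these at new nonzero points, and choose them by Lemma \ref{lem:generic} for the subspaces $W_0^*,\dots,W_m^*$. Let $\psi$ be the degree function of the result. By \eqref{eq:pull} and the choice of the new pieces,
\[
\psi(W_i^*)=\phi^*(W_i^*)=0\qquad(0\leq i\leq m).
\]

We claim that $\psi\leq0$, which will finish the proof. Suppose not. Let $\mathcal U$ be the set of subspaces $U$ with $\psi(U)>0$ that lie between two consecutive terms of the chain $W_0^*\subseteq\dots\subseteq W_m^*\subseteq Z(t)$. By Lemma \ref{lem:super}(b), $\mathcal U$ is nonempty. For $U\in\mathcal U$ we have $\phi^*(U)\leq0<\psi(U)$. Since $\psi-\phi^*$ is bounded, only finitely many pairs $(\phi^*(U),\psi(U))$ occur. So the minimum
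\[
\lambda=\min_{U\in\mathcal U}\frac{-\phi^*(U)}{\psi(U)-\phi^*(U)}\in[0,1)\cap\Q
\]
is attained, say at $U_0$.

The function $\chi=(1-\lambda)\phi^*+\lambda\psi$ is the degree function of a configuration of level $MN$, obtained by taking the same convex combination of weights and reserves. It vanishes on the $W_i^*$. By the choice of $\lambda$, it is nonpositive on every subspace between two consecutive terms of the chain. Hence this configuration is good, by Lemma \ref{lem:super}(b). But $\chi(U_0)=0$, and $U_0$ is not one of the $W_i^*$ because $\psi(U_0)>0$. Inserting $U_0$ gives a longer chain, contrary to the choice of $m$.
\end{proof}

\begin{theorem}\label{thm:duality}
Every datum over $F$ has a certificate and a terraced submodule $I$, both defined over $F$, such that the value $\delta$ of the certificate equals $\codim I/N$, where $N$ is the level of $I$. Consequently, over any extension field of $F$, the minimum of $\codim I/N$ over all terraced submodules exists and equals $\delta$.
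\end{theorem}

\begin{proof}
Propositions \ref{prop:LP} and \ref{prop:realize} give a certificate of value $\delta$ and a terraced submodule $\bigcap_{i=1}^s(J_i)_{\theta_i}$ over $\bar F$, of some level $N$, with $\sum e(J_i)=\delta N$. We must descend to $F$. By \eqref{eq:pigeon} and the Chinese remainder theorem,
\[
\sum_i\ell_{J_i}(W)\geq ND(W)\qquad\text{for all }W\subseteq Z\otimes\bar F.
\]
Choose $e$ such that each $J_i$ contains $u^eV[[u]]$. The $J_i$ are then defined over a finite Galois extension $K/F$, with group $\Gamma$ say. Since $D$ is Galois invariant, the types $\{\sigma J_i\}$, indexed by $i$ and $\sigma\in\Gamma$, satisfy \eqref{eq:feasible} with all coefficients equal to $1/(N|\Gamma|)$. Apply Proposition \ref{prop:realize} again. We obtain a level $N'=MN|\Gamma|$ and series $\theta_{i,\sigma,l}$, for $1\leq l\leq M$, such that the map
\[
B_{N'}^Z\longrightarrow\bigoplus_{i,\sigma,l}V[[u]]/\sigma J_i,\qquad y\longmapsto\big(y(\theta_{i,\sigma,l})\big)_{i,\sigma,l}
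\]
is injective.

This map depends only on the series modulo $u^e$, and its matrix is polynomial in their coefficients. So injectivity holds on a nonempty Zariski open subset of the affine space of all such tuples. The tuples with $\theta_{i,1,l}\in K[u]_{<e}$ and $\theta_{i,\sigma,l}=\sigma\theta_{i,1,l}$ form an $F$-structure on this space, because $K\otimes_F\bar F\cong\bar F^\Gamma$. As $F$ is infinite, they are Zariski dense. Choose one in the open subset.

The corresponding submodule $\bigcap(\sigma J_i)_{\theta_{i,\sigma,l}}$ is Galois stable, so it is defined over $F$. It is terraced of level $N'$ and has codimension at most $M|\Gamma|\,\delta N=\delta N'$. Equality, and the last assertion, follow from Lemma \ref{lem:weak}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:invariance}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:duality} to the datum of $G$ over $\Q$. By Lemma \ref{lem:central}, the resulting number $\delta$ is $\delta(G)$, and the infimum is attained over $\Q$.

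\smallskip
\emph{The lower bound.} Let $q,W_1,\dots,W_s$ be a certificate of value $\delta$, with Pl\"ucker vectors taken over $\Z$. Clear denominators in the equations of integral dependence. This gives an integer $\Delta\geq1$ such that $\Delta$ times each coordinate of \eqref{eq:tensor} is integral over the ring generated over $\Z$ by the entries of $\x$ and the $\x^{-1}a\x$. If $\Lambda=g\Z^h$ is an invariant lattice, then $\x\mapsto g$ maps this ring into $\Z$. Arguing as in Lemma \ref{lem:weak}, we find that
\[
\prod_i[L\cap W_i:\Lambda\cap W_i]\quad\text{divides}\quad\Delta\,[L:\Lambda]^q.
\]

Put $A_i=G_0\cap\exp W_i$. Given a finite quotient $\varphi:G\to Q$, apply Lemma \ref{lem:lattices}(a) to its kernel to obtain $\Lambda$. Then $\log A_i$ is an additive group between $\Lambda\cap W_i$ and $L\cap W_i$, so $|\varphi(A_i)|\leq[L\cap W_i:\Lambda\cap W_i]$. Hence \eqref{eq:dual} holds for these $A_i$, and $\frac1q\sum D(A_i)=\delta$.

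If $\varphi$ is injective on $B_G(n)$, then $|\varphi(A)|\geq|A\cap B_G(n)|$ for every subgroup $A$. So any family satisfying \eqref{eq:dual} gives
\begin{equation}\label{eq:lower}
\Phi_G(n)\succeq n^{\frac1q\sum D(A_i)}.
\end{equation}
In particular, $\Phi_G(n)\succeq n^\delta$.

\smallskip
\emph{The upper bound.} Let $I\subseteq\g[t]$ be terraced over $\Q$, of level $N$ and codimension $\delta N$. Every vector bundle on the projective line over a field is a sum of line bundles \cite{HM}. Hence $I\cap Z[t]$ has a basis $y_1,\dots,y_d$ such that the vectors $t^{-n_l}y_l$ form a frame of $\cE_{N,I}$ at infinity, for some integers $n_l$. By \eqref{eq:sections}, all $n_l\geq0$. Let $P(t)$ be the matrix whose columns are the coordinates of the $y_l$ in the basis $z_1,\dots,z_d$. The frame condition says that
\begin{equation}\label{eq:frame}
\diag(t^{-N\omega_l})\,P(t)\,\diag(t^{-n_l})\quad\text{tends to an invertible matrix as }t\to\infty.
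\end{equation}

The module $I/(I\cap Z[t])$ is torsion-free, so the $y_l$ extend to a basis of $I$. After scaling, this basis forms the columns of a matrix $g$ over $\Z[t]$, and $\deg\det g=\delta N$. The $\Z[t]$-module $I\cap L[t]$ is finitely generated, so it lies between $g\Z[t]^h$ and $\Delta_1^{-1}g\Z[t]^h$ for some integer $\Delta_1\geq1$. For a large integer $m$ put
\[
\Lambda_m=\{y(m):y\in I\cap L[t]\}.
\]
This group is $\Ad(G)$-invariant and lies between $g(m)\Z^h$ and $\Delta_1^{-1}g(m)\Z^h$. So it is an invariant lattice of index at most $|\det g(m)|\leq Cm^{\delta N}$.

The vectors $y_l(m)$ form a basis of $Z$. A nonzero $x\in\Lambda_m\cap Z$ therefore has coordinate vector $\Delta_1^{-1}P(m)\xi$, with $0\neq\xi\in\Z^d$. Since all $n_l\geq0$, the vector $\diag(m^{n_l})\xi$ has norm at least $1$. By \eqref{eq:frame} there is $\varepsilon\in(0,1)$, independent of $m$ and $x$, with $\max_l|x_l|\,m^{-N\omega_l}\geq\varepsilon$. Thus $|x|\geq\varepsilon m^N$.

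Given $n$, take $m=\lceil C'n^{1/N}\rceil$ for a large constant $C'$. Lemma \ref{lem:lattices}(b) gives $\Phi_G(n)\preceq n^\delta$. Together with \eqref{eq:lower}, this also shows that no family satisfying \eqref{eq:dual} has $\frac1q\sum D(A_i)>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariance}]
(a) For nilpotent groups, the definition of $\delta$ involves only $\g\otimes\C$, by Lemma \ref{lem:central}. In general, suppose that $G$ and $H$ have the same profinite completion $\Pi$. Choose an open normal subgroup $U\leq\Pi$ such that $G\cap U$ and $H\cap U$ are torsion-free nilpotent, and fix a prime $p$. The Sylow pro-$p$ subgroup of $U$ is the pro-$p$ completion of both groups. Its Lie algebra is therefore identified with both $\g\otimes\Q_p$ and $\h\otimes\Q_p$, where $\h$ is the Lie algebra of $H\cap U$. The group $\Pi$ acts on it continuously, so by density $\Ad(G)$ and $\Ad(H)$ have the same $\Q_p$-linear span. Hence $G$ and $H$ have the same terraced submodules over $\Q_p$, and Theorem \ref{thm:duality} gives $\delta(G)=\delta(H)$.

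(b) It is decidable whether a matrix over $\Q[t]$ generates a terraced submodule of a given level. It is also decidable whether given monic equations witness a certificate. Enumerate both kinds of objects until a ratio $\codim I/N$ agrees with the value of a certificate. By Theorem \ref{thm:duality} and Lemma \ref{lem:weak}, the process stops and returns $\delta(G)$.

(c) By \eqref{eq:pigeon} and the first part of the proof of Theorem \ref{thm:carnot}, $\delta(G)\geq\delta(G_0)\geq h$. So it suffices to show that finitely many values occur for each $h$. Replacing $\cA$ by a list of $h^2$ matrices with the same span does not change the terraced submodules, and we may pad the flag to length $h$.

Suppose that a sequence of such data has pairwise distinct values of $\delta$. A nonprincipal ultraproduct of the sequence is a datum over a field of characteristic zero. Theorem \ref{thm:duality} provides it with a terraced submodule and a certificate of a common value $\delta_0$. The first is given by a polynomial matrix, and the second by finitely many vectors and monic equations. Once their sizes and degrees are fixed, the existence of each is a first-order statement about the datum. By {\L}o\'s's theorem and Lemma \ref{lem:weak}, infinitely many terms of the sequence have $\delta=\delta_0$, a contradiction.
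\end{proof}

By Theorem \ref{thm:invariance}(a), commensurable nilpotent groups have the same growth. Our last example shows that this fails for virtually nilpotent groups, so the invariance under $\Ad(G)$ in Theorem \ref{thm:main} is needed. In \S\ref{sec:central} take $R=\Q\times\Q$, $z=(1,1)$, $r=1$, $c=3$ and $k=0$. The involution of $R$ that swaps the factors extends to an automorphism $\sigma$ of $\g$ fixing the $v_i$. Choose a $\sigma$-invariant group $G_0$ with Lie algebra $\g$, and let $G=G_0\rtimes\langle\sigma\rangle$. The complex Lie algebra is the one obtained from a quadratic field, so $\delta(G_0)=24$ by \eqref{eq:field}.

Now let $I$ be a terraced ideal of level $N$ for $G$, and let $S=I\cap R[t]$. The ideal $J(S)$ is $\sigma$-invariant, so it equals $fR[t]$ for some $f\in\C[t]$. Since $fz\in S$, we have $\deg f\geq3N$. Lemma \ref{lem:cost} and \eqref{eq:basic} give $\codim I\geq5N+12N+9N$. Thus $\Phi_G(n)\succeq n^{26}$, although $G$ has a subgroup of index two with growth $n^{24}$.

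\end{document}
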